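\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Exact Limit on Early Detection of Precursors to Financial Crashes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feigenbaum found that the log-periodic component of S\&P 500 returns before the October 1987 crash is insignificant once the last sixteen months of data are removed. We show that, in the Johansen-Ledoit-Sornette model, every test faces the same obstacle. Over all nondecreasing crash hazard rates, random or not, and all sequential tests with false alarm probability $\alpha$, we determine exactly the largest probability of detecting the bubble at least a time $L$ before it crashes. In the relevant range it equals $\exp(\Lambda-\mu(\alpha)\sqrt\Lambda)$, where $\Lambda=2\sigma^2L/\kappa^2$, $\sigma$ is the volatility, $\kappa$ is the crash size, and $\mu$ is an explicit function. The same bound applies to tests of the log-periodic term, uniformly over the usual range of its parameters. With the volatility, crash size and lead time of the truncated 1987 sample, a 5\% test succeeds with probability at most about 7.4\%.
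\end{abstract}

\section{Introduction}

Since the work of Sornette, Johansen and Bouchaud \cite{SJB} and of Feigenbaum and Freund \cite{FF}, many financial crashes have been described as the end points of log-periodic spells, in which the logarithm of a price is fitted by
\begin{equation}
A+B(t_c-t)^\beta+C(t_c-t)^\beta\cos\bigl(\omega\ln(t_c-t)+\phi\bigr).\label{lp}
\end{equation}
Johansen, Ledoit and Sornette \cite{JLS} (JLS) gave this pattern an economic basis. In their model the price rises to compensate investors for the risk of a crash, so the drift of the price is proportional to the crash hazard rate.

Feigenbaum \cite{Fa} tested this implication on first differences of the logarithm of the S\&P 500. The log-periodic term was borderline significant in data running from 1980 to September 1987, and insignificant in data ending in June 1986. Sornette and Johansen \cite{SJ01} replied that the truncation discards the most informative observations. Feigenbaum \cite{Fb} accepted that he had shown only a failure to detect the effect. The exchange concerned one statistic, one crash and one data generating process (DGP). It left open whether a better test, or a more favorable bubble, would give a year's warning.

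Later work has examined particular procedures. Chang and Feigenbaum \cite{CF} compared marginal likelihoods for 1987, both with and without the crash probabilities implied by the model. Br\'ee et al.\ \cite{BCP} showed that fits constrain $t_c$ poorly, and Filimonov et al.\ \cite{FDS} constructed likelihood intervals for it. Evans \cite{Evans} had earlier shown by simulation that collapsing rational bubbles escape standard tests. Closest in spirit to our work are the likelihood ratio analyses of detectability by Boettiger and Hastings \cite{BH}, for ecological transitions, and by Baquero and Menezes \cite{BaM}, for a power-law trend in Bitcoin. Both evaluate attainable power for specified alternatives. We know of no earlier bound on advance warning that covers all tests and all hazard rates of a given class.

Such a bound exists because the hazard rate has two roles. It creates the drift that a test might detect, and it ends the bubble. A weak bubble is hard to see, while a strong one seldom lasts long after it has become visible. We solve this trade-off exactly. If the hazard rate does not decrease, the probability that a 5\% test detects the bubble at least $L$ before the crash is at most
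\begin{equation}
\exp\bigl(\Lambda-\mu\sqrt\Lambda\bigr),\qquad \Lambda=\frac{2\sigma^2L}{\kappa^2},\quad \mu\approx3.42,\label{head}
\end{equation}
for $\Lambda$ up to about $1.86$. One particular bubble and test attain this value. The bound allows continuous monitoring, stochastic volatility, jumps, and a forecaster who knows every parameter. We also obtain the formula for all other levels and lead times, and we extend the bound to log-periodic hazard rates, which are not monotone. The results are theoretical, and our numerical illustration uses only published figures.

In Section \ref{model} we describe the model and define a successful warning. Section \ref{env} derives the exact bound and shows that it is attained. Section \ref{logp} treats the log-periodic specification, including the second-order form tested in \cite{Fa}. Section \ref{s87} returns to the truncated 1987 sample, and Section \ref{concl} concludes.

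\section{The Rational Bubble Model}\label{model}

Let $p(t)$ be the price that would be observed if the crash never came. All processes are adapted to a filtration $(\mathcal F_t)$, which may contain variables other than the price. Under the null hypothesis $Q$,
\begin{equation}
\frac{dp}{p}=r_t\,dt+\sigma_t\,dW_t+dJ_t,\qquad \sigma_t\ge\sigma>0,
\end{equation}
where $W$ is a Brownian motion, $r$ is an arbitrary drift and $J$ is an arbitrary jump process. Under the alternative $P$, the market is the same except that the drift is $r_t+\delta_t$. To make this precise, put
\begin{equation}
M_t=\int_0^t\frac{\delta_s}{\sigma_s}\,dW_s,\qquad V_t=\int_0^t\frac{\delta_s^2}{\sigma_s^2}\,ds,\qquad Z_t=e^{M_t-V_t/2}.
\end{equation}
We assume Girsanov's relation $dP=Z_T\,dQ$ on $\mathcal F_T$ for every bounded stopping time $T$ with $V_T$ bounded. This expresses the hypothesis tested in \cite{Fa}, namely that the precursor is carried by the mean return.

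Under $P$ a crash occurs with hazard rate $h_t\ge0$. The hazard rate vanishes from a fixed critical time $t_c\le\infty$ onward. On $[0,t_c)$ its paths are right-continuous and locally bounded, and those of $\delta$ are locally bounded. With $H(t)=\int_0^th_s\,ds$, the crash time $\tau$ is the first time that $H$ reaches an independent standard exponential variable. The observed price equals $p$ before $\tau$ and falls by a fraction $\kappa$ at $\tau$. When the null hypothesis is that there is no bubble, the martingale condition of JLS reads
\begin{equation}
\delta_t=\kappa h_t.\label{jls}
\end{equation}
The pricing kernel of \cite{SJ01} changes only $r_t$. A proportional premium for crash risk would multiply $\kappa$ by a constant.

An \emph{alarm of level $\alpha$} is a stopping time $S\le\infty$ with $Q(S<\infty)\le\alpha$. A test run on daily closing prices up to a date $T$ is the special case in which $S=T$ upon rejection and $S=\infty$ otherwise. A test that is valid for a composite null containing $Q$ is also an alarm of level $\alpha$, whatever search over nonlinear parameters it involves.

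Given a lead time $L>0$, we say that the alarm \emph{succeeds} if $S+L<\tau<\infty$. Success requires $S+L<t_c$, so we may set $S=\infty$ whenever this inequality fails. Then
\begin{equation}
P(\text{success})\le E_P\bigl[e^{-H(S+L)};\,S<t_c\bigr].\label{succ}
\end{equation}
All of our upper bounds are bounds on the right side of Eq.~(\ref{succ}).

If the total hazard $H(t_c)$ is not random, these bounds also hold conditionally on the occurrence of a crash. Indeed,
\[
e^{-H(S+L)}-e^{-H(t_c)}\le e^{-H(S+L)}\bigl(1-e^{-H(t_c)}\bigr),
\]
and the last factor is $P(\tau<\infty)$. In that case they limit the fraction of crashes that are announced in time.

Some restriction on $h$ is needed. A brief, intense burst of hazard would be easy to detect and would carry little risk. We call the hazard rate \emph{$\rho$-persistent}, for $0<\rho\le1$, if
\begin{equation}
h_{t'}\ge\rho\,h_t\qquad\text{for all }t\le t'<t_c.
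\end{equation}
The case $\rho=1$ comprises all nondecreasing hazard rates, including the power law $(t_c-t)^{\beta-1}$ with $\beta\le1$. Throughout, $\Lambda=2\sigma^2L/\kappa^2$.

\section{The Detection Envelope}\label{env}

Define $\psi(s)=s-1+e^{-s}$ and $\chi(s)=\psi'(s)=1-e^{-s}$. For $s>0$, put
\begin{equation}
I(s)=\int_s^\infty\frac{e^{-x}\chi(x)}{2\psi(x)}\,dx,\qquad \mathcal A(s)=1-e^{I(s)}\chi(s).
\end{equation}
The function $2\psi-\chi^2$ vanishes at zero and has derivative $2\chi^2$, so it is positive for $s>0$. Hence
\[
(I+\ln\chi)'=\frac{e^{-s}(2\psi-\chi^2)}{2\psi\chi}>0,
\]
and $\mathcal A$ decreases strictly, with limit zero at infinity.

For $\lambda>0$, let $s_\lambda>0$ solve $\psi(s_\lambda)=\lambda$. For $0<\alpha<1$, define
\begin{equation}
\Pi(\alpha,\lambda)=
\begin{cases}
\exp\bigl(\lambda-\mu(\alpha)\sqrt\lambda\bigr), & \alpha<\mathcal A(s_\lambda),\\[2pt]
1-(1-\alpha)e^{-I(s_\lambda)}, & \alpha\ge\mathcal A(s_\lambda),
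\end{cases}\label{Pi}
\end{equation}
where
\begin{equation}
\mu(\alpha)=\frac{s+\psi(s)}{\sqrt{\psi(s)}}\qquad\text{at the root $s$ of }\mathcal A(s)=\alpha.
\end{equation}
For $\alpha=0.05$ the root is $s\approx2.80$, with $\psi(s)\approx1.86$ and $\mu\approx3.42$. This gives Eq.~(\ref{head}).

\begin{theorem}\label{main}
Suppose that Eq.~(\ref{jls}) holds and that the hazard rate is $\rho$-persistent. Then every alarm of level $\alpha$ satisfies
\[
P(\text{success})\le\Pi(\alpha,\rho\Lambda).
\]
This is the exact supremum over such models and alarms, even if we require $\sigma_t=\sigma$, $r=J=0$, and an alarm that uses prices alone. The supremum is attained whenever $\alpha<\mathcal A(s_{\rho\Lambda})$.
\end{theorem}

Since $I(s)\to\infty$ as $s\to0$, the bound tends to one as $\rho\to0$. Thus a persistence assumption cannot be dropped.

We prove the theorem by optimizing over the hazard rate and the alarm together. This is a problem of optimal stopping with a control that can only increase. Monotone controls occur in detection problems in the work of Ekstr\"om and Milazzo \cite{EM}, and stopping boundaries that depend on a running extremum are treated by Peskir \cite{Peskir}. Our verification argument is of the kind that is standard in that literature. The particular feature here is that the control also terminates the experiment, and both free boundaries can be found explicitly.

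Fix $\lambda>0$. For $u\ge0$, write $v=1+u$ and let $s=s(u)>0$ solve $\psi(s)=\lambda v^2$. Unless indicated otherwise, $I$, $\psi$ and $\chi$ are evaluated at $s(u)$. The two boundaries are
\begin{equation}
b(u)=\lambda u+\ln v+I,\qquad a(u)=b(u)-\frac{su}{v}.
\end{equation}
From $s'=2\psi/(v\chi)$ we obtain $dI/du=-e^{-s}/v$. Using also $\lambda=\psi/v^2$ and $s=\psi+\chi$, we find
\begin{equation}
b'=\frac{\psi}{v^2}+\frac{\chi}{v}>0,\qquad a'=-\frac{u\,(2\psi-\chi^2)}{v^2\chi}.\label{ab}
\end{equation}
Thus $a'<0$ for $u>0$, and $a'\sim-2\lambda u$ as $u\to\infty$. So $a$ decreases from $a(0)=b(0)$ to $-\infty$. We denote its inverse by $u^*$.

For $u>0$, put $k=1+1/u$ and $w=k\,(b(u)-y)$. Then $w=0$ at $y=b(u)$ and $w=s$ at $y=a(u)$. Define
\begin{equation}
U(y,u)=e^{I}\bigl(1+ue^{-w}\bigr)-1
\end{equation}
and
\begin{equation}
F(y,u)=
\begin{cases}
e^{y-\lambda u}-1, & y>b(u),\\
U(y,u), & a(u)\le y\le b(u),\\
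U(y,u^*(y)), & y<a(u).
\end{cases}
\end{equation}

\begin{lemma}\label{barrier}
The function $F$ is nonnegative and nonincreasing in $u$. As a function of $y$, it is increasing, $C^1$ and piecewise $C^2$. Moreover,
\[
F_{yy}\le(1+1/u)F_y,\qquad F\ge e^{y-\lambda u}-1.
\]
\end{lemma}

\begin{proof}
We have $U>0$, $U_y=ve^{I-w}$ and $U_{yy}=kU_y$. At $y=b(u)$ these give $U=e^{b-\lambda u}-1$ and $U_y=e^{b-\lambda u}$. So $F$ is $C^1$ in $y$ there.

By Eq.~(\ref{ab}), $\partial w/\partial u=-w/(uv)+(\psi/v+\chi)/u$. Therefore
\[
\frac{\partial}{\partial u}\bigl(ue^{-w}\bigr)=e^{-w}\Bigl(e^{-s}+\frac{w-\psi}{v}\Bigr).
\]
Combining this with $dI/du=-e^{-s}/v$ yields
\begin{equation}
U_u=\frac{e^{I-w}}{v}\bigl(1+w-s-e^{w-s}\bigr)=-\frac{e^{I-w}}{v}\,\psi(s-w)\le0.\label{key}
\end{equation}
Because $\psi$ has a double zero at the origin,
\begin{equation}
U_u=U_{yu}=0\qquad\text{on }y=a(u).\label{fit}
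\end{equation}
In the region $y<a(u)$ it follows that $F_y=U_y(y,u^*(y))$ and $F_{yy}=(1+1/u^*(y))F_y$, where $u^*(y)>u$. Hence $F$ is also $C^1$ in $y$ at $a(u)$. In all three regions we now have $F>0$ and
\[
0<F_y\le F_{yy}\le kF_y.
\]

For fixed $y$, the function $F$ is continuous in $u$. It is nonincreasing in $u$ within each region, by Eq.~(\ref{key}) in the middle one and by inspection in the other two.

Finally, $F_{yy}\ge F_y$ means that $e^{-y}F_y$ is nondecreasing in $y$. Hence $F_y\le e^{y-\lambda u}$ for $y\le b(u)$. Integrating from $y$ to $b(u)$ gives $F\ge e^{y-\lambda u}-1$.
\end{proof}

The next lemma does not assume Eq.~(\ref{jls}), and we will use it again in Section \ref{logp}.

\begin{lemma}\label{master}
Let $u_t\ge0$ be adapted, right-continuous and nondecreasing. Suppose that $u_t$ and $K_t=\int_0^t dV/(2u)$ are finite on $[0,t_c)$, with the convention $0/0=0$. Then every alarm of level $\alpha$ satisfies
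\[
E_P\bigl[e^{-K_S-\lambda u_S};\,S<t_c\bigr]\le\Pi(\alpha,\lambda).
\]
\end{lemma}

\begin{proof}
Call the left side $\pi$, and put $Y_t=y_0+M_t-V_t/2-K_t$ for a constant $y_0$. Girsanov's relation, localized on $[0,t_c)$, gives
\[
e^{y_0}\pi=E_Q\bigl[e^{Y_S-\lambda u_S};\,S<t_c\bigr].
\]

For $\varepsilon>0$, let $u^\varepsilon=\varepsilon(\lfloor u/\varepsilon\rfloor+1)$. This step process lies between $u$ and $u+\varepsilon$. Between its jumps we apply It\^o's formula to $F(Y,u^\varepsilon)$, which is legitimate because $F_y$ is locally Lipschitz in $y$. Under $Q$ the drift is
\[
\tfrac12(F_{yy}-F_y)\,dV-F_y\,dK\le\tfrac12\bigl(F_{yy}-(1+1/u^\varepsilon)F_y\bigr)\,dV\le0.
\]
At a jump of $u^\varepsilon$, the value of $F$ cannot increase. So $F(Y,u^\varepsilon)$ is a nonnegative local supermartingale on $[0,t_c)$, with initial value at most $F(y_0,\varepsilon)$. Optional stopping, Fatou's lemma and Lemma \ref{barrier} give
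\begin{equation}
e^{y_0-\lambda\varepsilon}\pi-\alpha\le E_Q\bigl[F(Y_S,u^\varepsilon_S);\,S<t_c\bigr]\le F(y_0,\varepsilon).\label{dual}
\end{equation}

Suppose first that $\alpha<\mathcal A(s_\lambda)$. Choose $\bar u>0$ with $\mathcal A(s(\bar u))=\alpha$, and take $y_0=a(\bar u)$. In the rest of this paragraph $s$, $v$ and $I$ refer to $\bar u$. For $\varepsilon<\bar u$,
\[
F(y_0,\varepsilon)+\alpha=e^I(1+\bar ue^{-s})-e^I(1-e^{-s})=ve^{I-s}.
\]
Letting $\varepsilon\to0$ in Eq.~(\ref{dual}), we obtain
\begin{equation}
\pi\le e^{-a(\bar u)}ve^{I-s}=\exp(-\lambda\bar u-s/v).\label{value}
\end{equation}
Since $v=\sqrt{\psi(s)/\lambda}$, the exponent equals $\lambda-\mu(\alpha)\sqrt\lambda$.

If instead $\alpha\ge\mathcal A(s_\lambda)$, take $y_0=b(0)=I(s_\lambda)$. This point lies between $a(\varepsilon)$ and $b(\varepsilon)$, so $F(y_0,\varepsilon)\le e^{y_0}(1+\varepsilon)-1$. Eq.~(\ref{dual}) now gives $\pi\le1-(1-\alpha)e^{-I(s_\lambda)}$.
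\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda=\rho\Lambda$ and $u_t=\kappa^2\sup_{t'\le t}h_{t'}/(2\sigma^2)$. By Eq.~(\ref{jls}), $dV/(2u)\le h\,dt$, so $K_S\le H(S)$. Persistence gives $\lambda u_S\le H(S+L)-H(S)$. Therefore
\begin{equation}
H(S+L)\ge K_S+\lambda u_S,\label{budget}
\end{equation}
and the upper bound follows from Eq.~(\ref{succ}) and Lemma \ref{master}.

To attain the bound, take $\sigma_t=\sigma$, $r=J=0$ and $t_c=\infty$. Fix $\bar u>0$. Starting from $Y_0=a(\bar u)$, solve
\begin{equation}
dY_t=\theta_t\,dW_t-\bigl(\tfrac12\theta_t^2+h_t\bigr)dt,\qquad u_t=u^*\Bigl(\min_{t'\le t}Y_{t'}\Bigr),\label{opt}
\end{equation}
with $h_t=2\sigma^2u_t/\kappa^2$ and $\theta_t=\kappa h_t/\sigma$. Let $S$ be the first time that $Y_t=b(u_t)$. From time $S$ onward, hold the hazard rate at $\rho$ times the value it has reached.

By Eq.~(\ref{ab}), $u^*$ is Lipschitz on $(-\infty,a(\bar u)]$ and grows like $|y|^{1/2}$. The coefficients of Eq.~(\ref{opt}) are therefore locally Lipschitz functionals of the path with at most linear growth. The same is true after the drift $\theta_t$ is added to $W$. So the equation has a unique nonexploding strong solution under both hypotheses \cite[Ch.~IX]{RY}, and Girsanov's relation holds.

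The hazard rate and the alarm are functionals of the price path, and the hazard rate is $\rho$-persistent. Up to time $S$ we have $K=H$, and Eq.~(\ref{budget}) holds with equality. The crash is certain, so Eq.~(\ref{succ}) is also an equality.

Now consider the two processes
\[
X^{(1)}=U_y(Y,u)=ve^{I-w},\qquad X^{(2)}=(U_y-U)(Y,u)=1-e^I(1-e^{-w}).
\]
Both functions of $(y,u)$ satisfy $\partial_{yy}=k\,\partial_y$, and $dY=dM-\frac12k\,dV$. The process $u$ increases only when $Y=a(u)$, where their $u$-derivatives vanish by Eq.~(\ref{fit}). Thus both processes are $Q$-local martingales until $S$.

Let $T_n$ be the time at which $u$ reaches $n$. Before $S\wedge T_n$, the process $Y$ stays in a bounded interval and $\theta$ is bounded away from zero. So $S\wedge T_n$ is finite, and both local martingales are bounded up to that time. At $S$ they equal $e^{Y_S-\lambda u_S}$ and $1$. At $T_n$ they equal $(1+n)e^{I-s(n)}$ and $\mathcal A(s(n))$, which tend to zero because $s(n)>\lambda(1+n)^2$. Optional stopping and $n\to\infty$ give
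\[
E_Q\bigl[e^{Y_S-\lambda u_S};\,S<\infty\bigr]=ve^{I-s},\qquad Q(S<\infty)=\mathcal A(s),
\]
with the right sides evaluated at $\bar u$. The success probability is thus the right side of Eq.~(\ref{value}). This proves attainment when $\alpha<\mathcal A(s_\lambda)$.

For larger $\alpha$, keep $h=0$ on $[0,1]$ and use the price on that interval as a coin. With probability $\xi$, sound the alarm at time $1$ and switch on a constant hazard rate at time $1+L$. Otherwise, start the construction above at time $1$. Choose $\xi$ so that the level is $\alpha$, that is, $1-\xi=(1-\alpha)/(1-\mathcal A(s(\bar u)))$. As $\bar u\to0$, the probability of failure tends to
\[
\frac{(1-\alpha)(1-e^{-s_\lambda})}{1-\mathcal A(s_\lambda)}=(1-\alpha)e^{-I(s_\lambda)},
\]
which agrees with Eq.~(\ref{Pi}).
\end{proof}

The extremal bubble has a simple description. Its hazard rate stays constant except when the likelihood ratio, discounted by the survival probability, falls to a new low. At those times the hazard rate is raised, so the bubble accepts more risk in order to become more visible.

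\section{The Log-Periodic Specification}\label{logp}

A log-periodic hazard rate can fall to zero once in every cycle, so it need not be $\rho$-persistent for any $\rho>0$. Its troughs, however, average out over a few cycles.

We use the specification of Sornette and Johansen \cite{SJ97}, which is the one tested in \cite{Fa}. With $x=t_c-t$ and $z=(x/\Delta_t)^{2\beta}$, put
\begin{equation}
f=\frac{x^\beta}{\sqrt{1+z}},\qquad \Theta=\omega\ln x+\frac{\Delta_\omega}{2\beta}\ln(1+z)+\phi.
\end{equation}
The case $\Delta_t=\infty$ is Eq.~(\ref{lp}). The hazard rate is $h=g+m$, where
\begin{equation}
\kappa g=B\frac{df}{dt},\qquad \kappa m=C\frac{d}{dt}(f\cos\Theta).
\end{equation}
We assume $B<0$, $0<\beta\le1$, $\omega>0$ and $\omega+\Delta_\omega\ge0$. Since $df/dx=\beta x^{\beta-1}(1+z)^{-3/2}$, the trend $g$ is positive and nondecreasing in $t$. The local frequency
\begin{equation}
R=f\frac{d\Theta}{df}=\frac{\omega+(\omega+\Delta_\omega)z}{\beta}
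\end{equation}
is at least $\omega/\beta$, and $m/g=(C/B)(\cos\Theta-R\sin\Theta)$.

We require that the amplitude of the oscillation not exceed the trend:
\begin{equation}
|C/B|\sqrt{1+R^2}\le c\quad\text{on }[0,t_c),\qquad\text{for some }0<c\le1.\label{depth}
\end{equation}
For Eq.~(\ref{lp}) with $c=1$, this is the condition of Graf v.~Bothmer and Meister \cite{BM}, which is necessary and sufficient for $h\ge0$.

We count an alarm as a detection of log-periodicity only if the data cover at least $N$ cycles. That is, we require $S\ge t_N$, where $\Theta(0)-\Theta(t_N)=2\pi N$. Put
\begin{equation}
\eta=\sqrt{\frac{\beta^2}{\omega^2}+\frac1{\pi^2N^2}}.
\end{equation}

Two null hypotheses are of interest. The first is that $C=0$, so that there is a bubble without oscillations. Here $\kappa g$ is included in $r$ and $\delta=\kappa m$. As is usual in this literature, the level is computed conditionally on no crash. The second null hypothesis is that there is no bubble, so that $\delta=\kappa h$.

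\begin{theorem}\label{lpthm}
Assume Eq.~(\ref{depth}) and $\eta<1$. Every alarm of level $\alpha$ satisfies
\[
P(\text{success},\ S\ge t_N)\le\Pi(\alpha,\lambda)\qquad\text{for any }0<\lambda\le\frac{(1-c\eta)^2}{\gamma}\,\Lambda.
\]
Here $\gamma=\gamma_1=c^2(1+\eta+\eta^2)/2$ for the null hypothesis $C=0$, and $\gamma=1+2c\eta+\gamma_1$ for the null hypothesis of no bubble. In particular, if $\omega/\beta\ge9$ and $N\ge2$, we may take $\lambda=\Lambda$ in the first case and $\lambda=0.31\Lambda$ in the second.
\end{theorem}

\begin{proof}
Let $G(T)=\int_0^Tg\,dt$. We first show that, for $t_N\le T<t_c$,
\begin{equation}
\Bigl|\int_0^Tm\,dt\Bigr|\le c\eta\,G(T),\qquad \int_0^T\frac{m^2}{g}\,dt\le\gamma_1G(T).\label{avg}
\end{equation}

Write $f_0=f(0)$, $f_T=f(T)$ and $d=f_0-f_T$, so that $\kappa G(T)=|B|d$. Let $\bar R$ be the maximum of $R$ on $[0,T]$. Then $|C|\le c|B|/\sqrt{1+\bar R^2}$ and $\eta\bar R\ge1$. The phase condition gives $2\pi N\le\bar R\ln(f_0/f_T)$. Using $\coth^2y\le1+y^{-2}$, we obtain
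\begin{equation}
\frac{f_0+f_T}{d}=\coth\Bigl(\frac12\ln\frac{f_0}{f_T}\Bigr)\le\sqrt{1+\frac{\bar R^2}{\pi^2N^2}}\le\eta\bar R.\label{coth}
\end{equation}
Since $\kappa|\int_0^Tm\,dt|\le|C|(f_0+f_T)$, the first inequality of (\ref{avg}) follows.

For the second, change the variable of integration from $t$ to $f$:
\[
\kappa\int_0^T\frac{m^2}{g}\,dt=\frac{C^2}{|B|}\int_{f_T}^{f_0}(\cos\Theta-R\sin\Theta)^2\,df.
\]
The integrand equals $\frac{d}{df}(f\cos^2\Theta)+R^2\sin^2\Theta$, and $R\,df=f\,d\Theta$. The last integral is therefore at most $f_0+\bar R\int f\sin^2\Theta\,d\Theta$. An integration by parts gives $|\int f\,d(\sin2\Theta)|\le2f_0$, so
\[
\int f\sin^2\Theta\,d\Theta=\frac12\int R\,df-\frac14\int f\,d(\sin2\Theta)\le\frac{\bar Rd+f_0}{2}.
\]
By Eq.~(\ref{coth}), $f_0\le d(1+\eta\bar R)/2$. Hence
\begin{align*}
\int_{f_T}^{f_0}(\cos\Theta-R\sin\Theta)^2\,df
&\le\frac d2\Bigl[\bar R^2+\Bigl(1+\frac{\bar R}2\Bigr)(1+\eta\bar R)\Bigr]\\
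&\le\frac d2(1+\bar R^2)(1+\eta+\eta^2),
\end{align*}
where the last step uses $\bar R\le\eta\bar R^2$. Together with the bound on $|C|$, this proves (\ref{avg}).

Since $h^2/g=g+2m+m^2/g$, for either null hypothesis we now have
\[
\int_0^T\frac{\delta^2}{\kappa^2g}\,dt\le\gamma\,G(T),\qquad H(T)\ge(1-c\eta)G(T).
\]
Set $S=\infty$ whenever $S<t_N$, and choose
\[
u_t=\frac{\gamma}{1-c\eta}\,\frac{\kappa^2g(t)}{2\sigma^2}.
\]
Then $K_S\le(1-c\eta)G(S)$ and $\lambda u_S\le(1-c\eta)Lg(S)$. Because $g$ is nondecreasing, the sum of these two terms is at most $(1-c\eta)G(S+L)\le H(S+L)$. Thus Eq.~(\ref{budget}) holds, and Lemma \ref{master} gives the bound.

Finally, $\omega/\beta\ge9$ and $N\ge2$ imply $\eta<1/5$. Then $(1-c\eta)^2\ge0.64$, while $\gamma\le0.62$ in the first case and $\gamma\le2.02$ in the second.
\end{proof}

We do not claim that Theorem \ref{lpthm} is exact, but it is nearly so for the null hypothesis $C=0$ when there are many cycles. As $\eta\to0$, the permitted value of $\lambda$ tends to $2\Lambda/c^2$. Take this value of $\lambda$, suppose that $\lambda<\ell=\ln(1/\alpha)$, and put $1+\bar u=\sqrt{\ell/\lambda}$ and $k=1+1/\bar u$.

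Consider the sequence of models with $\sigma_t=\sigma$, $\beta=1$, $\Delta_t=\infty$, $t_c=n$, $\omega=n^2$, $N=\sqrt n$, constant trend $g=\lambda\bar u/L$, and equality in Eq.~(\ref{depth}). As $n\to\infty$ we have $\eta\to0$, $t_N\to0$ and $H(t_c)\to\infty$. Also $H(t)\to gt$ and $V_t\to2\bar ugt$, locally uniformly.

Sound the alarm when $M-kV/2$ first reaches $\ell/k$. This alarm has level $\alpha$, because $e^{kM-k^2V/2}$ is a $Q$-martingale. In the clock $V$, the process $M$ is a Brownian motion, for which the passage time is finite with probability exactly $\alpha$. On that event $Z_Se^{-H(S+L)}$ converges to $e^{\ell/k-\lambda\bar u}$. By Fatou's lemma, the lower limit of the success probability is at least
\begin{equation}
\alpha\,e^{\ell/k-\lambda\bar u}=\exp\bigl(\lambda-2\sqrt\ell\sqrt\lambda\bigr).
\end{equation}
At the 5\% level, $2\sqrt\ell\approx3.46$, compared with $\mu\approx3.42$ in the upper bound.

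\section{The Truncated 1987 Sample}\label{s87}

The results so far count a crash that comes too early as a failure. A retrospective study instead takes the survival of the bubble as given. For a fixed window, the same argument bounds this conditional power. Let $\Phi$ be the standard normal distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{corollary}\label{cond}
Suppose that the hazard rate is not random. Take $\lambda=\rho\Lambda$ in the setting of Theorem \ref{main}, or take $\lambda$ as in Theorem \ref{lpthm} and assume $T\ge t_N$. Let $T+L<t_c$ and $q=P(\tau>T+L)$. Conditionally on $\tau>T+L$, every level-$\alpha$ test based on data up to $T$ has power at most
\begin{equation}
\Phi\Bigl(\frac{\ln(1/q)}{\sqrt{2\lambda}}-z_\alpha\Bigr).\label{power}
\end{equation}
\end{corollary}

\begin{proof}
By Eq.~(\ref{budget}) with $S=T$,
\[
\ln(1/q)\ge\frac{V_T}{2u_T}+\lambda u_T\ge\sqrt{2\lambda V_T}.
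\]
So $V_T\le\bar V=(\ln q)^2/(2\lambda)$. Write $M_t=\tilde W(V_t)$ for a Brownian motion $\tilde W$ \cite[Ch.~V]{RY}. For a rejection region $\mathcal R\in\mathcal F_T$ and any $j>0$, optional sampling and Jensen's inequality give
\[
P(\mathcal R)\le j\alpha+E_Q(Z_T-j)^+\le j\alpha+E_Q\bigl(e^{\tilde W(\bar V)-\bar V/2}-j\bigr)^+.
\]
At $j=\exp(z_\alpha\sqrt{\bar V}-\bar V/2)$, the right side equals $\Phi(\sqrt{\bar V}-z_\alpha)$. Because $h$ is not random, $\tau$ is independent of $\mathcal R$.
\end{proof}

The truncated regression in \cite[Table 4]{Fa} has 1624 observations, six linear coefficients and a residual sum of squares of $0.128761$. This gives $\sigma^2\approx7.96\times10^{-5}$ per trading day, which we treat as constant, as did the simulations in that paper. The full sample has 334 more observations, and another 12 trading days passed before October 19. So the lead time is $L=346$. The index lost 20.5\% on that day, so we take $\kappa=0.205$, and $\Lambda\approx1.31$.

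The full-sample estimates in \cite[Table 2]{Fa} have $\omega/\beta\approx12.4$ and imply more than two cycles by June 1986. These values lie within the range covered by the last statement of Theorem \ref{lpthm}.

\begin{table}[htbp]\centering
\begin{tabular}{ccccc}
$L$ (trading days) & $\Lambda$ & $\Pi(0.05,\Lambda)$ & $\Pi(0.05,0.31\Lambda)$ & $\Pi(0.05,\Lambda)$, $\kappa=0.30$\\\hline
12 & 0.045 & 0.50 & 0.68 & 0.62\\
63 & 0.239 & 0.24 & 0.42 & 0.36\\
252 & 0.954 & 0.092 & 0.21 & 0.16\\
346 & 1.31 & 0.074 & 0.17 & 0.13
\end{tabular}
\caption{Upper bounds on the probability of a successful warning by a 5\% test, evaluated from Eq.~(\ref{Pi}). The crash size is $\kappa=0.205$ except in the last column.}\label{tab}
\end{table}

Table \ref{tab} evaluates the bounds. Its third column applies to any bubble with a nondecreasing hazard rate, and to tests of the log-periodic term against a smooth bubble. At a lead of 346 days, the best possible test succeeds with probability about 7.4\%. An alarm sounded at random at the outset can come arbitrarily close to 5\%. Even odds are available only for leads of about twelve trading days or less.

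The fourth column applies when a log-periodic bubble is tested against no bubble at all. It covers Feigenbaum's test, which was calibrated on a random walk. The last column shows the effect of a larger crash. Since only $\sigma/\kappa$ matters, it equally describes a volatility floor about one third below the sample value.

Corollary \ref{cond} leads to a similar conclusion after the fact. Suppose that the bubble had at least an even chance of lasting until October 1987. Then the conditional power of any 5\% test on the truncated sample is at most about 11\% against a smooth bubble, and about 19\% against no bubble. A test of $C=0$ could have had 50\% power only if the bubble's chance of surviving that long was about 7\% or less.

\section{Concluding Remarks}\label{concl}

Our results account for both positions in the exchange of 2001. Sornette and Johansen were right that a test on the truncated sample has little power, unless the survival of the bubble was itself improbable. Its failure is therefore weak evidence against their model. Feigenbaum's doubt about the forecasting value of the model holds in much greater generality than his test could show. At 1987 volatility and crash size, no choice of statistic or of nondecreasing hazard rate gives a reliable warning a year ahead, and log-periodic oscillations do not remove this limitation.

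The bounds also give a way to test the model. Across independent episodes that meet our assumptions, the number of successful warnings is stochastically bounded by a binomial variable with success probability $\Pi$. A forecasting record significantly better than this would be evidence against the JLS explanation of the precursors.

The conclusions depend on the precursor being confined to the mean return and on the mean return being compensation for crash risk. They do not cover warning signs in volatility or option prices, or noise in the log price that reverts to the fitted curve. A large premium on crash risk would lengthen the attainable lead time in proportion to the square of the effective $\kappa$. A theory of crashes that are detectable well in advance must rely on some such departure from the model studied here.

\end{document}
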